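\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\fc}{fc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
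\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Kazhdan--Lusztig theory for bimodules in Deligne categories]{Kazhdan--Lusztig theory for Harish-Chandra bimodules\\ in Deligne categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $K$-type multiplicities of every irreducible Harish-Chandra bimodule of finite $K$-type in the Deligne categories $\Rep(GL_t)$, $\Rep(O_t)$ and $\Rep(Sp_t)$, for all non-integer $t$. Each multiplicity is an explicit finite sum of values of Kazhdan--Lusztig polynomials. We also find the composition multiplicities of the principal series, and the primitive spectrum of $U(\g_t)$ with its inclusion order.

All three results come from a reduction to finite rank. After parabolic induction with suitably large parameters, an irreducible bimodule in complex rank agrees with a classical irreducible bimodule on any prescribed finite set of $K$-types.
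\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to determine the characters and the annihilators of the irreducible Harish-Chandra bimodules of finite $K$-type in complex rank.

\subsection{Deligne categories}
For $G=GL,O,Sp$ and $t\in\C$, Deligne and Milne \cite{DM} and Deligne \cite{D} defined a tensor category $\Rep(G_t)$ generated by an object $V$ of dimension $t$. When $t\notin\Z$ it is semisimple, and its simple objects $V_\nu$ are labeled by bipartitions (for $GL$) or by partitions (for $O$ and $Sp$). It contains a Lie algebra $\g_t$, and Etingof \cite{E} proposed to carry the infinite dimensional representation theory of the classical Lie algebras over to this setting.

\subsection{Harish-Chandra bimodules}
Harish-Chandra bimodules over $\g_t$ were introduced in \cite{E}. Such a bimodule $M$ has \textbf{finite $K$-type} if every $V_\nu$ occurs in it with finite multiplicity. Utiralova \cite{U1} found the pairs of central characters that admit a nonzero bimodule. In \cite{U2}, partly with Hu, she interpolated the finite dimensional bimodules $\Hom(V_\mu,V_\lambda)$ and expressed their multiplicities through Littlewood--Richardson coefficients. This also produced central characters $\chi$ for which the central quotient $U_\chi$ of $U(\g_t)$ has nontrivial ideals, a partial answer to Problem 3.23 of \cite{E}.

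In finite rank, the characters of all irreducible bimodules and the inclusions between their annihilators are given by Kazhdan--Lusztig theory. We prove the same in complex rank.

\subsection{Reduction to finite rank}
Take $G=GL$ for illustration. We record a central character by a series $\chi(u)$, which for the highest weight $\lambda-\rho$ of $\mathfrak{gl}_n$ is
$$\prod_i\frac{u-\lambda_i+1/2}{u-\lambda_i-1/2}.$$
A standard lowest weight argument labels the irreducible bimodules of finite $K$-type as $L(\chi,\m)$, where $\chi(u)$ is a rational function and $\m$ is a multisegment.

A factor $(u-a)/(u-b)$ of $\chi$ behaves like a string of $b-a$ consecutive coordinates of $\lambda$, except that $b-a$ is a complex number. We replace it by two long strings of integer length, one beginning at $a$ and one ending at $b$. Doing this for $\ell$ factors gives an explicit irreducible bimodule $L^{(n)}$ for a classical group $G_n$. Our results are the following.
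\begin{itemize}
\item \emph{Characters} (Theorem \ref{tchar}). Let $\ch M$ be the generating series of the $K$-type multiplicities of $M$. Up to any given degree,
$$\ch L(\chi,\m)=\Theta^{-\ell}\,\ch L^{(n)},$$
where $\Theta$ is the Cauchy kernel. The right side is a finite sum of values of Kazhdan--Lusztig polynomials.
\item \emph{Principal series} (Theorem \ref{tps}). Their composition multiplicities are alternating sums of composition multiplicities of classical Verma modules.
\item \emph{Primitive ideals} (Theorem \ref{tprim}). One annihilator contains another if and only if the same holds for two explicit highest weight modules over one classical Lie algebra. Together with Proposition \ref{psimple}, this determines the primitive spectrum of $U(\g_t)$ as a partially ordered set.
\end{itemize}
The results hold in all three series and for all $t\notin\Z$. Neither $t$ nor the central character is assumed to be generic or transcendental. We do not treat the other symmetric pairs of \cite{E}.

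The closest earlier result in complex rank is due to Wan \cite{W}, who computed multiplicities in the parabolic category $\mathcal O$ of $\mathfrak{gl}_t$ on admissible facets by means of categorical actions.

We work with the affine Brauer categories of \cite{BCNR,RS}. Their lowest weight theory follows the pattern of \cite{SS,GRS}. The central series and its rationality on finite dimensional modules are known from \cite{N,BSW1,SW}. Decomposition numbers of their cyclotomic quotients have been related to category $\mathcal O$ in \cite{RS,GR}, and a similar enlargement of the set of parameters is used in \cite{GR}. For the links with Kac--Moody and $\imath$quantum categorification see \cite{BSW1,BSW2}. Our induction functor comes from the homomorphism of Lepowsky \cite{Le}, and it is akin to the coproduct used in \cite{BSW1}. The identification of the classical bimodules follows Arakawa and Suzuki \cite{AS}. The main new step is Proposition \ref{pirr}, which says that induction with well separated parameters is irreducible up to a prescribed degree.

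\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sdef} translates bimodules into modules over a diagram category.
\item Section \ref{sind} defines parabolic induction and proves the irreducibility statement.
\item Section \ref{sirr} labels the irreducible bimodules and recalls the classical results that we use.
\item Section \ref{smult} proves the character formula and treats the principal series.
\item Section \ref{sprim} describes the primitive ideals.
\item The Appendix deduces the results for $\Rep(O_t)$.
\end{itemize}

\section{Main definitions}\label{sdef}

Until the Appendix, $G$ is $GL$ or $Sp$, and $\cC_t=\Rep(G_t)$ with $t=\dim V$. We write $G_n$ for $GL_n$ or $Sp_{2n}$, $\g_n$ for its Lie algebra and $W$ for its Weyl group. Weights are vectors in $\C^n$. Let $M_\lambda$ be the Verma module of highest weight $\lambda-\rho$, and $L_\lambda$ its irreducible quotient. The Casimir element $C$ is normalized to act on $M_\lambda$ by $\sum_i(\lambda_i^2-\rho_i^2)$, and $\Omega=\frac12(\Delta C-C\otimes1-1\otimes C)$.

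\subsection{The category $\cA$}
A \textbf{word} is a finite sequence of letters $+,-$ if $G=GL$, and of the single letter $+$ if $G=Sp$. We call its length $|w|$ the \textbf{degree}. Put $V^+=V$, $V^-=V^*$ and $V^w=V^{w_1}\otimes\dots\otimes V^{w_{|w|}}$.

\begin{definition}
The category $\cA$ has the words as objects, and
$$\cA(w,w')=\Hom(V^w,\,U(\g_t)\otimes V^{w'}).$$
Composition uses the multiplication in $U(\g_t)$. Here $t$ is an indeterminate. We put $Z=\cA(\emptyset,\emptyset)$, so that $t\in Z$.
\end{definition}

This makes sense over $\C[t]$, because $U(\g_t)=\bigoplus_k S^k\g_t$ by the PBW theorem and the structure constants are polynomials in $t$. The same definition for $G_n$ gives a category $\cA^{(n)}$. Its morphisms act by homomorphisms $M\otimes V^w\to M\otimes V^{w'}$ for every $\g_n$-module $M$.

By the fundamental theorems of invariant theory, the functor $\cA\to\cA^{(n)}$ is full, and a morphism that vanishes in $\cA^{(n)}$ for all large $n$ is zero. So identities in $\cA$ may be checked in large finite rank. We call this \textbf{interpolation}.

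The category $\cA$ contains the Brauer diagrams (oriented ones for $GL$), which are generated by the transpositions $s_i$, the cups and the caps. It also contains the \textbf{dots} $x_1,\dots,x_{|w|}\in\cA(w,w)$. Number the factors of $M\otimes V^w$ by $0,1,\dots,|w|$, and let $C_{[0,i]}$ be the action of $C$ on the factors $0,\dots,i$. Then
$$x_i=\tfrac12\big(C_{[0,i]}-C_{[0,i-1]}\big)=\sum_{0\le j<i}\Omega_{ji}+\tfrac12C^{(i)},$$
where a superscript $(i)$ denotes the action on the $i$-th factor. The dots commute with each other, $s_i$ commutes with $x_j$ for $j\ne i,i+1$, and
\begin{equation}\label{ehecke}
x_{i+1}=s_ix_is_i+\delta_is_i+(\text{a multiple of }\mathrm{cup}\circ\mathrm{cap}),
\end{equation}
where $\delta_i=1$ if $w_i=w_{i+1}$ and $\delta_i=0$ otherwise.

\begin{lemma}[\cite{BCNR,RS}]\label{lbasis}
For each Brauer diagram $D$ from $w$ to $w'$ choose one end of every strand. The morphisms $x^\beta Dx^\alpha$, where $x^\alpha,x^\beta$ are monomials in the dots at the chosen ends, form a basis of $\cA(w,w')$ over $Z$.
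\end{lemma}

\begin{proof}
Pass to the associated graded for the PBW filtration. The symbol of $x_i$ is the generic element of $\g_t$ acting on the $i$-th factor. The space $\Hom(V^w,S(\g_t)\otimes V^{w'})$ is free over the invariants, with a basis of diagrams whose strands carry powers of the generic element.
\end{proof}

\subsection{Central characters}
For $a,b,\lambda\in\C$ put
$$\la a,b\ra=\frac{u-a}{u-b}\quad(G=GL),\qquad \la a,b\ra=\frac{(u-a)(u+b)}{(u-b)(u+a)}\quad(G=Sp),\qquad \la\lambda\ra=\la\lambda-\tfrac12,\lambda+\tfrac12\ra.$$
Then $\la a,b\ra\la a',b'\ra=\la a,b'\ra\la a',b\ra$ and $\la a,a\ra=1$. Define $B(u)\in Z[[u^{-1}]]$ by
\begin{equation}\label{ebubble}
\tr_V(u-x_1)^{-1}=e(u)\,(B(u)-1),\qquad e(u)=1\ \ (GL),\qquad e(u)=1+\tfrac1{2u}\ \ (Sp).
\end{equation}
The Perelomov--Popov formula says that $B(u)$ acts on $M_\lambda$ by $\prod_i\la\lambda_i\ra$. (To check it, take $L_\lambda$ finite dimensional and compare residues using Weyl's dimension formula.)

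The coefficients of $\log B(u)$ are triangularly related to $t$ and the power sums of $\lambda$ (the even ones for $Sp$). Hence a character $\chi$ of $Z$ is determined by the image $\chi(u)$ of $B(u)$, and we identify the two. The series $\chi(u)=1+tu^{-1}+\cdots$ is arbitrary for $GL$, and is subject only to $\chi(u)\chi(-u)=1$ for $Sp$.

We call $\chi$ \textbf{rational} if $\chi(u)$ is a rational function. In that case it is a finite product of factors $\la a,b\ra$. This is clear for $GL$. For $Sp$ we have $\chi=\prod_j\frac{u+c_j}{u-c_j}$; we add $c_j=0$ if necessary and group the factors in pairs.

\subsection{Harish-Chandra bimodules}
Let $t\notin\Z$. A $\g_t$-bimodule in $\Ind\cC_t$ on which the diagonal acts naturally is the same thing as a left $\g_t$-module in $\Ind\cC_t$. It is a Harish-Chandra bimodule if it is finitely generated and finite under both copies of the center. Irreducible modules satisfy these conditions by Dixmier's form of Schur's lemma. Central characters and annihilators will always refer to the left action.

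An \textbf{$\cA$-module} is a linear functor $w\mapsto P[w]$ to vector spaces. It is \textbf{admissible} if all $P[w]$ are finite dimensional. A bimodule $M$ gives the $\cA$-module
$$M[w]=\Hom(\one,M\otimes V^w).$$
The modules $U(\g_t)\otimes(V^w)^*$ are compact projective generators. So we get an equivalence between $\g_t$-modules in $\Ind\cC_t$ and $\cA$-modules with the given value of $t$. Finite $K$-type corresponds to admissibility. In the same way, classical bimodules correspond to $\cA^{(n)}$-modules. By fullness, an irreducible classical bimodule gives a simple $\cA$-module.

If $L$ is a simple $\cA$-module and $L[w]\neq0$, then $L[w]$ is a simple $\cA(w,w)$-module, and it determines $L$. For admissible $P$ we write $[P:L]$ for the multiplicity of $L[w]$ in $P[w]$. It is positive exactly when $L$ is a subquotient of $P$. For each $d$, an admissible module has a finite filtration whose quotients are either simple or zero in all degrees $\le d$. We say that $P$ \textbf{agrees up to degree $d$} with a subquotient $P'$ if $\dim P[w]=\dim P'[w]$ for $|w|\le d$.

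We will use three kinds of characters. Put $s_\nu=s_{\nu^+}(\mathbf y)s_{\nu^-}(\mathbf z)$ for a bipartition $\nu=(\nu^+,\nu^-)$, and $s_\nu=s_\nu(\mathbf y)$ for a partition.

\begin{definition}
\begin{enumerate}
\item The \textbf{character} of a bimodule is $\ch M=\sum_\nu[M:V_\nu^*]\,s_\nu$.
\item For admissible $P$, the series $\Fr P$ is the sum of the Frobenius characteristics of the $S_p\times S_q$-modules $P[+^p-^q]$, with $q=0$ for $Sp$.
\item The \textbf{formal character} is $\fc P=\sum_{w,\xi}\dim P[w]_\xi\cdot(w_1,\xi_1)\cdots(w_k,\xi_k)$, where $k=|w|$ and $P[w]_\xi$ is the joint generalized eigenspace of the dots. Formal characters are multiplied by shuffling.
\end{enumerate}
\end{definition}

The stable branching rules of Littlewood and Koike \cite{Ko} give
\begin{equation}\label{efr}
\Fr M=\Xi\cdot\ch M,\qquad \Xi=\prod_{i,j}(1-y_iz_j)^{-1}\ \ (GL),\qquad \Xi=\prod_{i<j}(1-y_iy_j)^{-1}\ \ (Sp).
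\end{equation}
This holds in $\cC_t$ for $t\notin\Z$, and for $G_n$ in degrees $\le n$.

\section{Parabolic induction}\label{sind}

\subsection{Definitions and notations}
Consider the Levi subgroup $GL_p\times G_n\subset G_{p+n}$. Let $Y$ and $V_0$ be the defining representations of its factors. Then $V=Y\oplus V_0$ for $GL$, and $V=Y\oplus V_0\oplus Y^*$ for $Sp$. We give the summands $Y$ the \textbf{color} $1$, the summands $V_0,V_0^*$ the color $0$, and the summands $Y^*$ the color $-1$.

A \textbf{coloring} $c$ of a word $w$ is a choice of one summand in each factor of $V^w$. Let $w'_c$ be the word formed by the signs of the nonzero colors, and $w''_c$ the subword of $w$ of color $0$. We write $c\le\tilde c$ if $c_1+\dots+c_i\le\tilde c_1+\dots+\tilde c_i$ for all $i$, with equality for $i=|w|$. Let $r_{ij}$ be the part of $\Omega_{ij}$ that raises the color of the $i$-th factor and lowers that of the $j$-th. It is a combination of colored Brauer diagrams with constant coefficients.

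Let $\cA^{GL}$ denote the category $\cA$ for $G=GL$.

\begin{proposition}\label{pstar}
Let $Q$ be an $\cA^{GL}$-module and $P$ an $\cA$-module. The spaces
$$(Q\star P)[w]=\bigoplus_c Q[w'_c]\otimes P[w''_c]$$
form an $\cA$-module with the following action.
\begin{enumerate}
\item A Brauer diagram acts by its restriction to the Levi subgroup, that is, by the sum of its colorings.
\item Let $x_i^{\fl}$ act on each summand as the dot of $Q$ or of $P$ on the $i$-th strand. Then $x_i$ acts by
\begin{equation}\label{edot}
x_i^{\fl}+\sum_{j<i}r_{ji}-\sum_{j>i}r_{ij}.
\end{equation}
\item The series $B(u)$ acts by $B_Q(u)B_P(u)$ for $GL$, and by $B_Q(u)B_Q(-u)^{-1}B_P(u)$ for $Sp$.
\end{enumerate}
\end{proposition}

\begin{proof}
First work in finite rank. Write $\g_{p+n}=\fu^-\oplus\fl\oplus\fu$, where $\fl$ is the Levi subalgebra and $\fu$ raises colors. Let $e_\alpha,f_\alpha$ be dual bases of $\fu,\fu^-$, and let $\rho_\fu$ be the half-sum of the roots of $\fu$. For an $\fl$-module $E$, let $\Delta(E)$ be induced from the $\fl\oplus\fu$-module $E\otimes\C_{-\rho_\fu}$.

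The inclusion $E\subset\Delta(E)$ identifies $E\otimes V^w$ with the $\fu^-$-coinvariants of $\Delta(E)\otimes V^w$. So every morphism of $\cA^{(p+n)}$ induces a map $E\otimes V^w\to E\otimes V^{w'}$, compatibly with composition. Rule (1) is clear, and (3) follows from the value of $B(u)$ on Verma modules.

For (2), note that $e_\alpha^{(0)}$ kills $E$, and that in the coinvariants $f_\alpha^{(0)}$ may be replaced by $-\sum_{j\ge1}f_\alpha^{(j)}$. Hence $\Omega_{0i}$ acts as
$$\Omega^\fl_{0i}-\rho_\fu^{(i)}-\sum_\alpha(f_\alpha e_\alpha)^{(i)}-\sum_{j\ne i}r_{ij}.$$
Add $\Omega_{ji}=\Omega^\fl_{ji}+r_{ji}+r_{ij}$ for $0<j<i$, and add $\frac12C=\frac12C^\fl+\rho_\fu+\sum_\alpha f_\alpha e_\alpha$ on the $i$-th factor. The result is \eqref{edot}.

In general, define the action of the basis of Lemma \ref{lbasis} by (1)--(3). Compatibility with composition is a family of identities that are polynomial in the two dimension parameters. Taking $E=U(\fl)$ shows that they hold for all large $p$ and $n$, so they hold by interpolation.
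\end{proof}

The product is exact in each variable. The terms $r$ in \eqref{edot} strictly increase the coloring, so the dots are block triangular with diagonal part $x_i^\fl$. Therefore, for admissible modules,
\begin{equation}\label{emult}
\Fr(Q\star P)=\Fr Q\cdot\Fr P,\qquad \fc(Q\star P)=\fc Q\cdot\fc P.
\end{equation}
For $G=Sp$ one puts $\mathbf z=\mathbf y$ in $\Fr Q$, and replaces every letter $-$ by $+$ in $\fc Q$. We use this convention without further mention.

For a word $v$ define the \textbf{translation} $T_vP$ by $(T_vP)[w]=P[wv]$, with morphisms acting on the first $|w|$ strands. For a bimodule $M$ this is $M\otimes V^v$, with the left action on $M$ only.

\begin{lemma}\label{ltrans}
The module $T_v(Q\star P)$ has a filtration with quotients $T_{v'_c}Q\star T_{v''_c}P$, one for each coloring $c$ of $v$.
\end{lemma}

\begin{proof}
By iteration we may assume $|v|=1$. For $i\le|w|$, the only term of \eqref{edot} that involves the last strand of $wv$ lowers its color. Filter by that color.
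\end{proof}

\subsection{Irreducibility in bounded degree}

\begin{proposition}\label{pirr}
Let $Q$ be a simple admissible $\cA^{GL}$-module with $Q[\emptyset]\ne0$. Let $L$ be a simple admissible $\cA$-module of lowest degree $k$. Suppose that $J_1,J_0,J_{-1}\subset\C$ are at distance greater than $1$ from each other, and that in degrees $\le d$ the eigenvalues of the dots lie
\begin{itemize}
\item in $J_1$ on the strands $+$ of $Q$, and in $J_{-1}$ on the strands $-$ of $Q$;
\item in $J_0$ on all strands of $L$.
\end{itemize}
Then $Q\star L$ agrees up to degree $d$ with a simple subquotient $\widetilde L$. The lowest degree of $\widetilde L$ is $k$, and in that degree $\widetilde L$ coincides with $L$ as a module over the dots and the permutations.
\end{proposition}

\begin{proof}
Put $P=Q\star L$. We have $Q[\emptyset]=\C$. So $P$ vanishes below degree $k$, and in degree $k$ only the zero coloring contributes. There the dots and the permutations act as on $L$. Let $P'$ be the submodule generated in degree $k$, and let $P''\subset P'$ be the largest submodule that vanishes in degree $k$. Then $\widetilde L=P'/P''$ is simple.

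Call a vector \emph{singular} if every morphism to a shorter word kills it. Call a linear functional \emph{cosingular} if it kills the images of all morphisms from shorter words. In a simple module, nonzero singular vectors and cosingular functionals occur only in the lowest degree. The lowest degree of $P''$ consists of singular vectors, and the lowest degree of $P/P'$ carries a nonzero cosingular functional. So it suffices to show that $P$ has neither in any degree $j$ with $k<j\le d$.

Let $S\subset\bigoplus_{|w|=j}P[w]$ be the space of singular vectors, and suppose $S\ne0$. It is stable under dots and permutations, and on it the last term of \eqref{ehecke} vanishes.

\emph{Step 1: sorting the eigenvalues.} Say that a joint eigenvalue $\xi$ of the dots has type $c$ if $\xi_i\in J_{c_i}$ for all $i$. By triangularity, every joint eigenvalue has a type. Moreover, the generalized eigenvectors of type $c$ lie in the sum of the summands of $P[w]$ with colorings $\tilde c\ge c$. Let $S_c\subset S$ be the sum of the generalized eigenspaces of type $c$.

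On $S$, the operator $\phi_i=s_i(x_i-x_{i+1})+\delta_i$ interchanges $x_i$ and $x_{i+1}$, commutes with the other dots, and satisfies $\phi_i^2=\delta_i-(x_i-x_{i+1})^2$. If $c_i\ne c_{i+1}$, it therefore maps $S_c$ injectively to $S_{s_ic}$. Hence $S_c\ne0$ for some $c$ of the form
$$c=(1^p,0^q,(-1)^r).$$

\emph{Step 2: $S_c$ lies in the coloring $c$.} On $S$, the transposition $s_i$ commutes with the symmetric polynomials in $x_i,x_{i+1}$ and with the other dots. So $S_c$ is stable under the permutations of the $q$ middle strands.

Suppose a vector of $S_c$ has a nonzero component of coloring $\tilde c$. Since $\tilde c\ge c$, the first $p$ colors of $\tilde c$ are $1$, the last $r$ are $-1$, and the middle ones sum to zero. Permute the middle strands so that their colors increase. The new coloring also occurs in $S_c$, so it too is $\ge c$. Thus the smallest middle color is nonnegative, and all the middle colors vanish. This shows that $\tilde c=c$.

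\emph{Step 3: conclusion.} Choose $w$ with $S_c\cap P[w]\neq0$. By Step 2 this space lies in the single summand $Q[w'_c]\otimes L[w''_c]$. It is stable under the $x_i$, so they act on it by their diagonal parts $x_i^\fl$. A cap on two strands of color $0$ acts on this summand as a cap of $L$. A cap on strands of colors $1$ and $-1$ acts, up to sign, as a cap of $Q$.

Thus $S_c\cap P[w]$ is stable under the dots of each factor and is killed by the caps of each factor. Every diagram from a word to a shorter word contains a cap. By Lemma \ref{lbasis}, the space lies in the tensor product of the spaces of singular vectors of $Q$ and of $L$. Hence $|w'_c|=0$ and $|w''_c|=k$, so $j=k$. This is a contradiction.

For cosingular functionals, apply the same three steps to the transposed operators on the spaces $P[w]^*$. Relation \eqref{ehecke} is unchanged, and cups take the place of caps. The triangularity is reversed, so one sorts to $c=((-1)^r,0^q,1^p)$.
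\end{proof}

\section{Irreducible bimodules}\label{sirr}

\subsection{Multisegments}
A \textbf{pair} is a point $(\lambda,\mu)\in\C^2$ with $\mu-\lambda\in\Z$. For $Sp$ we identify $(\lambda,\mu)$ with $(-\lambda,-\mu)$. A pair with $\lambda\ne\mu$ has a sign $\varepsilon=\sgn(\mu-\lambda)$ and a \textbf{segment}
$$\varepsilon\lambda+\tfrac12,\ \ \varepsilon\lambda+\tfrac32,\ \ \dots,\ \ \varepsilon\mu-\tfrac12.$$
For $Sp$ we choose the representative with $\varepsilon=+$. A \textbf{multisegment} $\m$ is a finite multiset of such pairs. Put $|\m|=\sum|\mu-\lambda|$. Let $p$ and $q$ be the total lengths of the segments of sign $+$ and $-$, and put $w_\m=+^p-^q$. The lengths of the segments form a (bi)partition $\nu(\m)$.

Let $H_p$ be the degenerate affine Hecke algebra, with relation $x_{i+1}=s_ix_is_i+s_i$. A segment defines a one-dimensional module on which the $s_i$ act by $1$ and the dots act by its entries. Inducing these modules gives an $H_p\otimes H_q$-module $\widetilde E(\m)$, whose formal character is the shuffle product of the segments. We use the following facts; see \cite{Z,Ro,Su} and \cite[Section 5.3]{Kl}.
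\begin{itemize}
\item Exactly one composition factor $E(\m)$ of $\widetilde E(\m)$ contains the Specht module labeled by $\nu(\m)$.
\item The $E(\m)$ with $w_\m=+^p-^q$ are pairwise non-isomorphic, and they exhaust the simple $H_p\otimes H_q$-modules.
\item Their formal characters are linearly independent.
\end{itemize}

Let $P$ be an $\cA$-module with a central character, and let $w=+^p-^q$ be of its lowest degree. Diagrams containing a cap kill $P[w]$. By \eqref{ehecke} and Lemma \ref{lbasis}, the algebra $\cA(w,w)$ acts on $P[w]$ through $H_p\otimes H_q$. If $P$ is simple, only one such $w$ has $P[w]\ne0$, because morphisms preserve $p-q$ for $GL$. Then $P[w]=E(\m)$ for a unique $\m$, and $P$ is determined by $\m$ and its central character $\chi$. We denote this module by $L(\chi,\m)$.

\subsection{Constructing the bimodules $L(\chi,\m)$}
We need two kinds of $\cA^{GL}$-modules.

For a pair $(\lambda,\mu)$, let $\C_{\lambda,\mu}$ be the one-dimensional $\mathfrak{gl}_1$-bimodule with left action $\lambda$ and right action $\mu$. Its formal character is the sum over the walks from $\lambda$ to $\mu$ with steps $\pm1$. The step from $\xi$ to $\xi\pm1$ contributes the letter $(\pm,\pm\xi+\frac12)$.

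For $a,b\in\C$, let $F_{a,b}$ be the unit object of $\Rep(GL_{b-a})$, with $\mathfrak{gl}_{b-a}$ acting by $\frac{a+b}2\tr$. Thus $F_{a,b}[w]=\Hom(\one,V^w)$ has a basis of matchings, and $x_1$ acts by $b$ on $V$ and by $-a$ on $V^*$. The central character is $(u-a)/(u-b)$, and $F_{a,b}$ is generated by $F_{a,b}[\emptyset]=\C$. Let $Q_{a,b}$ be its simple quotient. Put
$$\Theta=\prod_{i,j}(1-y_iz_j)^{-1}\quad(GL),\qquad\Theta=\prod_{i,j}(1-y_iy_j)^{-1}\quad(Sp).$$

\begin{lemma}\label{lF}
\begin{enumerate}
\item $\Fr F_{a,b}=\Theta$.
\item $\fc F_{a,b}=g_a\cdot f_b$, where $g_a$ depends only on $a$ and $f_b$ only on $b$. On a strand $\pm$, the eigenvalues of $x_i$ are within distance $i-1$ of $\pm a$ or $\pm b$.
\item If $|b-a|\ge d$, then $F_{a,b}$ agrees with $Q_{a,b}$ up to degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $F_{a,b}[+^k-^k]$ is the regular bimodule of $S_k$, and $F_{a,b}[+^p-^q]=0$ for $p\ne q$. This gives (1).

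If $b-a$ is a large integer, the joint eigenvectors of the dots correspond to the closed walks on bipartitions $(\nu^+,\nu^-)$ that start at the empty one. Adding or removing a box of content $e$ in $\nu^+$ contributes $(+,b+e)$ or $(-,-b-e)$. In $\nu^-$ it contributes $(-,-a+e)$ or $(+,a-e)$. Such a walk is a shuffle of two closed walks on partitions, so (2) holds in this case. The matrices of the dots are polynomial in $a$ and $b$, so (2) holds always.

The pairing between $\Hom(\one,V^w)$ and $\Hom(V^w,\one)$ for $w=+^k-^k$ is given by $\sum_{\sigma\in S_k}(b-a)^{\#\text{cycles of }\sigma}\sigma$. This central element acts on the Specht module of a partition by $\prod(b-a+e)$, the product over the contents $e$ of its boxes. It is invertible for $k\le|b-a|$, which gives (3).
\end{proof}

\begin{definition}
A \textbf{presentation} $\pi$ of $(\chi,\m)$ consists of pairs $(\lambda_j,\mu_j)$, $1\le j\le m$, and numbers $a_i,b_i$, $1\le i\le\ell$, such that the pairs with $\lambda_j\ne\mu_j$ form $\m$ and
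$$\chi=\prod_{j=1}^m\la\lambda_j\ra\prod_{i=1}^\ell\la a_i,b_i\ra.$$
Let $R(\pi)$ be the maximum of the $|\lambda_j|,|a_i|,|b_i|$. The \textbf{principal series} of $\pi$ is
$$X(\pi)=F_{a_1,b_1}\star\dots\star F_{a_\ell,b_\ell}\star\C_{\lambda_1,\mu_1}\star\dots\star\C_{\lambda_m,\mu_m}\star\C,$$
where the products are taken from the right and $\C$ is the trivial bimodule for $G_0$.
\end{definition}

If $\chi$ is rational, then every $(\chi,\m)$ has a presentation.

\begin{proposition}\label{plabel}
If $\chi$ is rational, then $L(\chi,\m)$ exists for every $\m$. It is a subquotient of $X(\pi)$ for each presentation $\pi$ of $(\chi,\m)$, and hence admissible. Every simple admissible module is of this form.
\end{proposition}

\begin{proof}
The module $X(\pi)$ is admissible and has central character $\chi$. By \eqref{emult}, its lowest degree is $|\m|$, and $X(\pi)[w_\m]$ has the formal character of $\widetilde E(\m)$. So $E(\m)$ occurs there, and it comes from a simple subquotient of $X(\pi)$.

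Conversely, let $P$ be simple and admissible, with $P[w]\ne0$. Create two new strands in positions $1,2$ by a cup, apply $x_1^j$, and remove them by a cap. This acts on $P[w]$ by $\pm\tr_V(x_1^j)$. The dot $x_1$ acts on a finite dimensional space, so these numbers satisfy a linear recurrence. By \eqref{ebubble}, the central character is rational.
\end{proof}

\subsection{Classical case and multiplicities}\label{sclass}
Let $\lambda,\mu\in\C^n$ with $\mu-\lambda\in\Z^n$. Call $\mu$ \textbf{dominant} if $(\mu,\alpha^\vee)\notin\Z_{<0}$ for all positive roots $\alpha$. Call $(\lambda,\mu)$ \textbf{normalized} if $\mu$ is dominant and $(\lambda,\alpha^\vee)\le0$ for all positive $\alpha$ with $(\mu,\alpha^\vee)=0$. Every orbit of the diagonal action of $W$ contains a normalized element.

We use the following results of Bernstein and Gelfand; see \cite{BG} and \cite[Kapitel 6]{J}. If $\mu$ is dominant, then $M_\mu$ is projective in category $\mathcal O$, and $\dim\Hom(M_\mu,M_\eta)=\delta_{\mu,\eta}$. Let
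$$L^{(n)}(\lambda,\mu)=\Hom_{\rm fin}(M_\mu,L_\lambda)$$
be the bimodule of $\operatorname{ad}\g_n$-finite maps. It is zero unless $(\lambda,\mu)$ is normalized. If $(\lambda,\mu)$ is normalized, it is irreducible, it contains the $K$-type with extremal weight $\lambda-\mu$, and its left annihilator is $\Ann L_\lambda$.

Write $\lambda=\sigma\lambda^-$, where $\lambda^-$ is antidominant and $\sigma$ is the shortest possible element of the integral Weyl group of $\lambda$. The Kazhdan--Lusztig theorem \cite{KL,BB,BK,So} states that
$$[L_\lambda]=\sum_{\tau\le\sigma}\sgn(\sigma\tau)P_{\tau,\sigma}(1)\,[M_{\tau\lambda^-}],$$
where the order and the polynomials are those of the integral Weyl group. Since $[L^{(n)}(\lambda,\mu):V_\nu^*]=\dim\Hom(M_\mu,L_\lambda\otimes V_\nu)$, we obtain
\begin{equation}\label{ekl}
[L^{(n)}(\lambda,\mu):V_\nu^*]=\sum_{\tau\le\sigma}\sgn(\sigma\tau)P_{\tau,\sigma}(1)\,\dim V_\nu[\mu-\tau\lambda^-].
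\end{equation}
Here $V_\nu[\eta]$ is the weight space of the $G_n$-module $V_\nu$.

\begin{lemma}\label{lclass}
Let $\mu$ be dominant.
\begin{enumerate}
\item $\fc\Hom_{\rm fin}(M_\mu,M_\lambda)=\prod_j\fc\C_{\lambda_j,\mu_j}$.
\item Suppose $(\lambda,\mu)$ is normalized, and let $\m(\lambda,\mu)$ consist of the pairs $(\lambda_j,\mu_j)$ with $\lambda_j\ne\mu_j$. Then, as an $\cA$-module,
$$L^{(n)}(\lambda,\mu)\cong L\Big(\prod_j\la\lambda_j\ra,\ \m(\lambda,\mu)\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom_{\rm fin}(M_\mu,M_\lambda)[w]=\Hom(M_\mu,M_\lambda\otimes V^w)$. The module $M_\lambda\otimes V^w$ has a filtration by Verma modules, indexed by the walks that start at $\lambda$ and take as $i$-th step a weight of $V^{w_i}$. The dots preserve this filtration. A step that changes a coordinate from $\xi$ to $\xi\pm1$ gives the eigenvalue $\pm\xi+\frac12$. The exact functor $\Hom(M_\mu,-)$ selects the walks that end at $\mu$, and these are the shuffles of walks from $\lambda_j$ to $\mu_j$. This proves (1).

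Put $\m=\m(\lambda,\mu)$. The simple module $L^{(n)}(\lambda,\mu)$ is a quotient of the module in (1). So it vanishes below degree $|\m|$, and its value on $w_\m$ has only composition factors of $\widetilde E(\m)$. The $K$-type with extremal weight $\lambda-\mu$ is $V_{\nu(\m)}^*$. By Schur--Weyl duality it contributes the Specht module labeled by $\nu(\m)$ to that value. The value is therefore $E(\m)$.
\end{proof}

\section{Multiplicities of $K$-types}\label{smult}

\subsection{The classical model}\label{smodel}
Let $t\notin\Z$, and let $\chi$ be a rational central character of $U(\g_t)$. Fix a presentation $\pi$ of $(\chi,\m)$. Note that $\ell\ge1$, since $t\notin\Z$. Put $R=R(\pi)$, and fix integers $d\ge0$ and
\begin{equation}\label{eN}
N>2R+2d+1.
\end{equation}

\begin{definition}\label{dmodel}
Put $a_i'=b_i-2iN$ and $b_i'=a_i+(2i-1)N$. Let $\kappa$ be the sequence formed by the $2\ell$ strings
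$$\big(b_i'-\tfrac12,\ b_i'-\tfrac32,\ \dots,\ a_i+\tfrac12\big),\qquad\big(b_i-\tfrac12,\ b_i-\tfrac32,\ \dots,\ a_i'+\tfrac12\big),\qquad 1\le i\le\ell.$$
Put $n=m+\ell(2\ell+1)N$ and
$$\bl=(\lambda_1,\dots,\lambda_m,\kappa),\qquad\bmu=(\mu_1,\dots,\mu_m,\kappa).$$
The \textbf{classical model} of $\pi$ is the bimodule $L^{(n)}(\lambda,\mu)$, where $(\lambda,\mu)$ is a normalized element of the $W$-orbit of $(\bl,\bmu)$.
\end{definition}

Put $Q_i=Q_{a_i',b_i'}$, $\chi_0=\chi$ and $\chi_i=\chi_{i-1}\la a_i',b_i'\ra$. The product $\la a_i,b_i\ra\la a_i',b_i'\ra=\la a_i,b_i'\ra\la a_i',b_i\ra$ equals the product of the $\la\xi\ra$ over the entries $\xi$ of the two strings with index $i$. Hence $\chi_\ell=\prod_j\la\bl_j\ra$, and Lemma \ref{lclass} gives
\begin{equation}\label{emodel}
L(\chi_\ell,\m)\cong L^{(n)}(\lambda,\mu).
\end{equation}

Let $D_j\subset\C$ be the closed disc of radius $R+d$ centered at $jN$. By \eqref{eN}, these discs are at distance greater than $1$ from each other. Call an admissible module \textbf{$i$-bounded} if, on every word, the eigenvalues of the dots with index at most $d$ lie in $\bigcup_{|j|\le2i}D_j$. This property passes to subquotients and to translations. By \eqref{emult} and Lemma \ref{lF}, the module $X(\pi)$ is $0$-bounded, and hence so is $L(\chi,\m)$.

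\begin{lemma}\label{lstep}
Let $1\le i\le\ell$, and suppose that $L(\chi_{i-1},\n)$ is $(i-1)$-bounded. Then $L(\chi_i,\n)$ is an $i$-bounded subquotient of $Q_i\star L(\chi_{i-1},\n)$, and the two agree up to degree $d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lF}(2), Proposition \ref{pirr} applies with
$$J_1=D_{2i-1}\cup D_{-2i},\qquad J_{-1}=D_{1-2i}\cup D_{2i},\qquad J_0=\bigcup_{|j|\le2i-2}D_j.$$
The simple subquotient that it provides has central character $\chi_i$, and its lowest part is $E(\n)$. It is $i$-bounded by \eqref{emult}.
\end{proof}

\subsection{The character formula}

\begin{theorem}\label{tchar}
Let $t\notin\Z$, and let $L=L(\chi,\m)$ be an irreducible Harish-Chandra bimodule of finite $K$-type in $\Rep(G_t)$. Choose a presentation, let $d$ and $N$ satisfy \eqref{eN}, and let $L^{(n)}(\lambda,\mu)$ be the classical model. Then, modulo terms of degree greater than $d$,
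$$\ch L\equiv\Theta^{-\ell}\,\ch L^{(n)}(\lambda,\mu).$$
Explicitly, with $\lambda=\sigma\lambda^-$ as in Subsection \ref{sclass},
$$\ch L\equiv\Theta^{-\ell}\sum_{|\nu|\le d}\ \sum_{\tau\le\sigma}\sgn(\sigma\tau)\,P_{\tau,\sigma}(1)\,\dim V_\nu[\mu-\tau\lambda^-]\ s_\nu.$$
\end{theorem}

\begin{proof}
All congruences are modulo degree greater than $d$. We have $|b_i'-a_i'|\ge d$, so $\Fr Q_i\equiv\Theta$ by Lemma \ref{lF}. Lemma \ref{lstep} and \eqref{emult} give, for $i=1,\dots,\ell$ in turn,
$$\Fr L(\chi_i,\m)\equiv\Theta\cdot\Fr L(\chi_{i-1},\m).$$
By \eqref{emodel}, $\Fr L^{(n)}(\lambda,\mu)\equiv\Theta^\ell\,\Fr L$. Since $n>d$, formula \eqref{efr} applies to both sides, and we cancel $\Xi$. The explicit form follows from \eqref{ekl}.
\end{proof}

\begin{example}
Let $G=GL$, $\m=\emptyset$ and $\chi=\la a,b\ra$ with $b-a=t$. Then $L=F_{a,b}$ is the unit object, so $\ch L=1$. The classical model is induced from a character of $GL_N\times GL_{2N}$. Its $K$-types are the $V_{(\eta,\eta)}$, where $\eta$ has at most $N$ rows, each taken once. So its character is indeed $\sum_\eta s_\eta(\mathbf y)s_\eta(\mathbf z)=\Theta$ in low degrees.
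\end{example}

\begin{remark}
Proposition \ref{plabel} also settles the conjecture at the end of Section 4 of \cite{U2}. It concerns sequences of finite dimensional bimodules $\Hom(V_{\mu^{(n)}},V_{\lambda^{(n)}})$ for $GL_n$ in which $\lambda^{(n)}$ has a bounded number of distinct entries and $\sum_j|\lambda^{(n)}_j-\mu^{(n)}_j|$ is bounded. By Lemma \ref{lclass}, these bimodules have presentations with $\ell$, $m$ and $|\m|$ bounded. Hence $\dim X(\pi)[w]$ is bounded for each $w$, and so is each $K$-type multiplicity. A bounded sequence of integers is constant along an ultrafilter, which is what the conjecture asserts.
\end{remark}

\subsection{Principal series}
Keep the notation of Subsection \ref{smodel}. Let $W_\kappa\subset W$ be the product of the symmetric groups of the $2\ell$ strings. Choose $\omega\in W$ such that $\omega\bmu$ is dominant.

\begin{theorem}\label{tps}
For every multisegment $\n$ with $|\n|\le d$,
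$$[X(\pi):L(\chi,\n)]=\sum_\eta\ \sum_{\tau\in W_\kappa}\sgn(\tau)\,[M_{\omega\tau\bl}:L_\eta],$$
where $\eta$ runs over the weights in $W\bl$ such that $(\eta,\omega\bmu)$ is normalized and $\m(\eta,\omega\bmu)=\n$.
\end{theorem}

\begin{proof}
Put $P=Q_\ell\star\dots\star Q_1\star X(\pi)$. Filter $X(\pi)$ so that each quotient is simple or vanishes in degrees $\le d$. Exactness and Lemma \ref{lstep} give
$$[P:L(\chi_\ell,\n)]=[X(\pi):L(\chi,\n)].$$

We now compute $\fc P$ in degrees $\le d$. By Lemma \ref{lF}, we may replace $Q_i$ by $F_{a_i',b_i'}$, and
$$\fc F_{a_i,b_i}\cdot\fc F_{a_i',b_i'}=\fc F_{a_i,b_i'}\cdot\fc F_{a_i',b_i}.$$
Each factor on the right has the form $F_{a,a+p}$ with an integer $p>d$. In degrees $\le d$ it coincides with the classical bimodule $\Hom_{\rm fin}(M_\gamma,L_\gamma)$ for $GL_p$, where $\gamma$ is the corresponding string and $L_\gamma$ is one-dimensional. Weyl's character formula and Lemma \ref{lclass}(1) express its formal character as $\sum_{\tau\in S_p}\sgn(\tau)\prod_j\fc\C_{(\tau\gamma)_j,\gamma_j}$.

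Multiply these expressions and apply Lemma \ref{lclass}(1) for $G_n$. In degrees $\le d$ we get
$$\fc P=\sum_{\tau\in W_\kappa}\sgn(\tau)\,\fc\Hom_{\rm fin}(M_{\omega\bmu},M_{\omega\tau\bl}).$$
The modules $L(\chi_\ell,\n)$ with $|\n|\le d$ have linearly independent formal characters in degrees $\le d$, because their lowest parts $E(\n)$ do. So we may compare multiplicities on the two sides. The functor $\Hom_{\rm fin}(M_{\omega\bmu},-)$ is exact, and Lemma \ref{lclass}(2) identifies its nonzero values on the $L_\eta$. The formula follows.
\end{proof}

\section{Primitive ideals}\label{sprim}

In this section $t\notin\Z$. An ideal of $U(\g_t)$ is \textbf{primitive} if it is the annihilator of an irreducible module in $\Ind\cC_t$. Every primitive ideal contains the kernel of exactly one central character, so it suffices to treat the algebras $U_\chi$.

\subsection{Non-rational central characters}

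\begin{proposition}\label{psimple}
The algebra $U_\chi$ is simple if and only if $\chi$ is not rational.
\end{proposition}

\begin{proof}
By Lemma \ref{lbasis}, $U_\chi[w]$ has a basis of dotted matchings, so $U_\chi$ is not admissible. If $\chi$ is rational, then $L(\chi,\emptyset)$ is an admissible quotient of $U_\chi$, which is therefore not simple.

Conversely, let $I$ be a nonzero proper ideal. Let $w_k$ be the word $+^k-^k$ for $GL$, and $+^{2k}$ for $Sp$. Let $\cup_k$ be the matching that joins $i$ to $2k+1-i$. We first show that
\begin{equation}\label{epoly}
p(x_1,\dots,x_k)\cup_k\in I[w_k]\quad\text{for some $k$ and some polynomial }p\ne0.
\end{equation}

Filter $U_\chi[w_k]$ by the number of dots. As a module over $\C[x_1,\dots,x_{2k}]$, the associated graded is $\bigoplus_D\C[\Lambda_D]$. Here $D$ runs over the matchings, and $\Lambda_D$ is the linear subspace defined by $x_i+x_j=0$ for all pairs $\{i,j\}$ of $D$. By the definition of the dots, the relations $(x_i+x_{2k+1-i})\cup_k=0$ already hold in $U_\chi[w_k]$. So $Y=\C[x_1,\dots,x_k]\cup_k$ is stable under all the dots, and its associated graded is the summand $D=\cup_k$.

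Choose a homogeneous polynomial $q_0$ that vanishes on every $\Lambda_D$ except $\Lambda_{\cup_k}$. Modulo $Y$, the product of $q_0$ with a matching is a combination of matchings with polynomial coefficients of degree less than $\deg q_0$. By the determinant trick, $U_\chi[w_k]/Y$ is killed by a polynomial $q$ whose leading form is a power of $q_0$. Take a nonzero $v\in I[w_k]$ for some $k$. After a permutation, its symbol has a nonzero component at $\cup_k$. Then $qv$ is a nonzero element of $Y$, which proves \eqref{epoly}.

Choose $k$ minimal in \eqref{epoly}. Then $k\ge1$, as $I$ is proper. Let $\tr_k$ be the partial trace over the $k$-th strand. Then
$$\tr_k(u-x_k)^{-1}=e(u)\Big(\chi(u)\prod_{i<k}h(u,x_i)-1\Big),$$
where $h(u,x)=h_0(u,x)$ for $GL$, $h(u,x)=h_0(u,x)/h_0(-u,x)$ for $Sp$, and $h_0(u,x)=(u-x)^2/((u-x)^2-1)$. Indeed, this follows from \eqref{ebubble} on generic Verma modules, and then in general by interpolation.

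Apply $x_k^j$ and then the cap on the strands $k,k+1$ to the element in \eqref{epoly}. We get $\tr_k(x_k^jp)\cup_{k-1}\in I[w_{k-1}]$, so $\tr_k(x_k^jp)=0$ for all $j\ge0$ by minimality. This says that $p(x_1,\dots,x_{k-1},u)\tr_k(u-x_k)^{-1}$ is a polynomial in $u$. Specializing $x_1,\dots,x_{k-1}$ generically shows that $\chi$ is rational.
\end{proof}

\subsection{The inclusion order}
Let $\chi$ be rational. By Section \ref{sirr}, the primitive ideals of $U_\chi$ are the ideals $I(\chi,\m)=\Ann L(\chi,\m)$. It remains to decide when one of them contains another.

Write $\m\preceq_\chi\m'$ if $[T_vL(\chi,\m):L(\chi,\m')]>0$ for some word $v$ with $|v|\le|\m|+|\m'|$. The next lemma is Vogan's criterion \cite{V}, with a bound on the translation needed.

\begin{lemma}\label{lvogan}
Let $L=L(\chi,\m)$ and $L'=L(\chi,\m')$ be irreducible bimodules, either both in $\Ind\cC_t$ or both classical. Then $\Ann L\subset\Ann L'$ if and only if $\m\preceq_\chi\m'$.
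\end{lemma}

\begin{proof}
Every subquotient of $T_vL$ is killed by $\Ann L$, which gives one implication.

For the other, let $U$ be the enveloping algebra. A nonzero vector of $L[w_\m]$ defines a homomorphism $U\to L\otimes V^{w_\m}$. Its kernel is a left ideal stable under the adjoint action, hence a two-sided ideal. It kills a generating subobject of $L$, so it equals $\Ann L$. Thus $U/\Ann L\subset T_{w_\m}L$. If $\Ann L\subset\Ann L'$, then $L'$ is a quotient of $(U/\Ann L)\otimes(V^{w_{\m'}})^*$. So it is a subquotient of $T_vL$ for a word $v$ of length $|\m|+|\m'|$.
\end{proof}

Given $\m$ and $\m'$, we can choose presentations $\pi$ of $(\chi,\m)$ and $\pi'$ of $(\chi,\m')$ that differ only in the numbers $\mu_j$. To do this, list the first entries of the pairs of both multisegments as the $\lambda_j$, and put $\mu_j=\lambda_j$ for the entries that are not in use.

\begin{theorem}\label{tprim}
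Let $\pi,\pi'$ be as above. Put $d=|\m|+2|\m'|$, and let $N$ satisfy \eqref{eN}. Let $L^{(n)}(\lambda,\mu)$ and $L^{(n)}(\lambda',\mu')$ be the classical models of $\pi$ and $\pi'$. Then
$$I(\chi,\m)\subset I(\chi,\m')\quad\Longleftrightarrow\quad\Ann L_\lambda\subset\Ann L_{\lambda'}\ \text{ in }U(\g_n).$$
\end{theorem}

\begin{proof}
The two presentations give the same $Q_i$, $\chi_i$ and discs $D_j$. By \eqref{emodel} and Lemma \ref{lvogan}, it suffices to show that $\m\preceq_{\chi_{i-1}}\m'$ is equivalent to $\m\preceq_{\chi_i}\m'$ for each $i$.

Put $Q=Q_i$, and write $L,L'$ for $L(\chi_{i-1},\m),L(\chi_{i-1},\m')$ and $\widetilde L,\widetilde L'$ for $L(\chi_i,\m),L(\chi_i,\m')$. By Lemma \ref{lstep}, $L$ and $L'$ are $(i-1)$-bounded. We claim that for $|v|\le|\m|+|\m'|$,
\begin{equation}\label{etransmult}
[T_v\widetilde L:\widetilde L']=\sum_c\dim Q[v'_c]\cdot[T_{v''_c}L:L'],
\end{equation}
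where $c$ runs over the colorings of $v$. This gives the equivalence: all terms are nonnegative, $|v''_c|\le|v|$, and the zero coloring contributes $[T_vL:L']$.

The left side of \eqref{etransmult} depends only on the value of $\widetilde L$ on the word $w_{\m'}v$, whose length is at most $d$. By Lemma \ref{lstep} we may replace $\widetilde L$ by $Q\star L$. By Lemma \ref{ltrans} we must then compute $[T_{v'_c}Q\star T_{v''_c}L:\widetilde L']$.

Filter both factors so that each quotient is simple or vanishes in degrees $\le d$. Only the products $Q^\circ\star L^\circ$ of simple quotients contribute, and there are two cases.

If $Q^\circ[\emptyset]=0$, then every joint eigenvalue of the dots on $(Q^\circ\star L^\circ)[w_{\m'}]$ has a coordinate in one of the discs $D_{\pm(2i-1)}$, $D_{\pm2i}$. No joint eigenvalue on $\widetilde L'[w_{\m'}]=E(\m')$ has such a coordinate, because $L'$ is $(i-1)$-bounded. So this product contributes nothing.

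If $Q^\circ[\emptyset]\ne0$, then $Q^\circ\cong Q$, since both have the same central character and the empty multisegment. There are $\dim Q[v'_c]$ such quotients. The module $L^\circ=L(\chi_{i-1},\n)$ is $(i-1)$-bounded, so $Q\star L^\circ$ agrees with $L(\chi_i,\n)$ up to degree $d$. It contributes $1$ if $\n=\m'$ and $0$ otherwise. This proves \eqref{etransmult}.
\end{proof}

\begin{remark}
The right side of Theorem \ref{tprim} is given by the Kazhdan--Lusztig preorder on the integral Weyl group \cite{V,KL,J}. Equality of the two ideals is decided by Robinson--Schensted tableaux in type $A$, and by their domino analogues in the other classical types \cite{BV,Ga}. Thus both equality and inclusion of primitive ideals of $U(\g_t)$ are decided by one explicit finite computation.
\end{remark}

\section{Appendix: the orthogonal series}

The categories $\Rep(O_t)$ and $\Rep(Sp_{-t})$ are $\Z/2$-graded by the parity of $|\nu|$. They are equivalent as tensor categories, and their commutativity isomorphisms differ by a sign when both factors are odd \cite[Section 2.6]{E}. The equivalence sends $V_\nu$ to $V_{\nu'}$, where $\nu'$ is the conjugate partition. It sends $\mathfrak o_t=\Lambda^2V$ to $\mathfrak{sp}_{-t}=S^2V$, and both objects are even.

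The definitions of the enveloping algebra, its ideals and its modules use the commutativity isomorphism only when one factor is even. So the equivalence identifies the two enveloping algebras and their categories of Harish-Chandra bimodules. We obtain the following.

\begin{corollary}
Let $t\notin\Z$. The irreducible Harish-Chandra bimodules of finite $K$-type in $\Rep(O_t)$ correspond to the bimodules $L(\chi,\m)$ in $\Rep(Sp_{-t})$. The multiplicity of $V_\nu$ in such a bimodule is the coefficient of $s_{\nu'}$ in the formula of Theorem \ref{tchar}. Theorem \ref{tps}, Proposition \ref{psimple} and Theorem \ref{tprim} hold for $\mathfrak o_t$ through the same correspondence.
\end{corollary}

\end{document}
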